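\documentclass{amsart}

\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\BV}{\mathcal{BV}}
\newcommand{\qBV}{\mathrm{q}\BV}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\free}{\mathcal{T}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
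\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\ac}{{\scriptstyle \text{\rm !`}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qi}{\xrightarrow{\sim}}
\newcommand{\bom}{\bar\omega}

\title[The Batalin-Vilkovisky minimal model by gauge fixing]{The Batalin-Vilkovisky minimal model via Arnold algebras and gauge fixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Drummond-Cole and Vallette on the minimal model of the operad of Batalin-Vilkovisky algebras and on the homotopy extension of the Barannikov-Kontsevich-Manin Frobenius manifold. Their contracting homotopy turns out to be the multiplication by one class in the Arnold algebra. The minimal model is the quotient of the Koszul resolution by the image of this homotopy, so that its algebras are the homotopy BV-algebras satisfying a linear gauge condition. One recursion imposes this condition, and no homotopy cooperads are needed.
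\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A \emph{Batalin-Vilkovisky algebra}, or \emph{BV-algebra}, is a commutative algebra with a square-zero operator $\Delta$ of order at most two. The Dolbeault complex of polyvector fields of a Calabi-Yau manifold and the de Rham complex of a Poisson manifold are differential graded examples. S.~Barannikov and M.~Kontsevich \cite{BK} and Y.I.~Manin \cite{Manin} showed that, under the $d\Delta$-condition, the homology of a dg BV-algebra is a hypercommutative algebra, that is, a formal Frobenius manifold without its pairing.

G.C.~Drummond-Cole and B.~Vallette \cite{DCV} lifted this structure to one which retains the homotopy type of the dg BV-algebra. Their result comes in three steps, and we prove all three. The first one concerns the Koszul dual dg cooperad $\BV^{\ac}$ of the operad $\BV$. It involves the Koszul dual $\G^{\ac}$ of the Gerstenhaber operad and two operators $d_\psi$ and $H$ on trees, recalled in Section~\ref{sec:retract}.

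\begin{thmintro}[\ref{thm:retract}]
The map $\delta\otimes H$ is the homotopy of a deformation retract of dg $\Sy$-modules from
$\BV^{\ac}\cong(T^c(\delta)\otimes\G^{\ac},\,\delta^{-1}\otimes d_\psi)$ onto
$$H_\bullet(\B\,\BV)\cong\overline{T}^c(\delta)\oplus\mathcal{S}^{-1}Grav^*\ .$$
\end{thmintro}

\begin{thmintro}[\ref{thm:minimal}]
The operad $\BV$ has an explicit minimal model generated by $s^{-1}\big(\overline{T}^c(\delta)\oplus\mathcal{S}^{-1}\overline{Grav}^*\big)$.
\end{thmintro}

\begin{thmintro}[\ref{thm:main}]
Non-commutative Hodge-to-de Rham degeneration data for a dg BV-algebra $A$ make $H(A)$ into a homotopy hypercommutative algebra, with a quasi-isomorphism of dg BV-algebras $\Rec(H(A))\qi A$ from its rectification. This structure extends the hypercommutative algebras of Barannikov-Kontsevich, Manin, Losev-Shadrin, and Park.
\end{thmintro}

The original proof has three technical parts. Each is replaced here by a short argument.

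\begin{itemize}
\item[$\diamond$] In \cite{DCV}, the operator $H$ is a weighted sum over the vertices of a tree, and a case analysis over twelve local trees shows that it preserves $\G^{\ac}$. We observe that $H$ is the multiplication by the average of the generators $\omega_{ij}$ of the Arnold algebra $\G^{\ac}(n)$. It then preserves $\G^{\ac}$ automatically, and the homotopy relation is the Leibniz rule.

\item[$\diamond$] In \cite{DCV}, the minimal model comes from a transfer theorem for homotopy cooperads, and its map to $\BV$ is checked on the relations. We define it as a quotient of the Koszul resolution, from which it inherits both its differential and its map to $\BV$.

\item[$\diamond$] In \cite{DCV}, algebras over the minimal model are transferred by means of cofree homotopy cooperads, nested trees and a new bar-cobar adjunction. Here such an algebra is a homotopy BV-algebra which vanishes on the image of $\delta\otimes H$. One recursion brings any homotopy BV-algebra into this form, so the classical transfer theorem is enough.
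\end{itemize}

The Arnold algebra also gives the comparison with the earlier constructions. On the classes $1$ and $\omega_{12}$, the equation of an $\infty$-morphism reads as the quantum master equation and as the equation of flat coordinates. These two equations determine the hypercommutative product.

\smallskip

Several other approaches are known. V.~Dotsenko and A.~Khoroshkin \cite{DK} computed the bar homology of $\BV$ with Gr\"obner bases. The closest work is that of A.~Khoroshkin, N.~Markarian and S.~Shadrin \cite{KMS}. They already use the self-duality of $\G$ and the model of the gravity cooperad obtained by adjoining an even variable to its dual. They construct a quasi-isomorphism from the hypercommutative operad to the homotopy quotient $\BV/\Delta$, through a chain of resolutions or through the Givental action. This gives a strict structure on $A$ itself, but it is not a construction of the minimal model. The work of Dotsenko, Shadrin and Vallette \cite{DSV15} on the Givental action builds on the model of \cite{DCV}. T.~Willwacher \cite{Willwacher} gave a cyclic model of the dg dual of $\BV$, using the topological recursion relations. The present proof uses no Gr\"obner bases, no homotopy (co)operads and no intersection theory. Its external inputs are the results of \cite{GCTV} and of E.~Getzler on which \cite{DCV} also relies, together with Arnold's presentation of the cohomology of configuration spaces.

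The tools themselves are not new. Contracting an Orlik-Solomon algebra by a class of degree one is classical \cite[Chapter~3]{OT}. Cancelling pairs of generators is due to D.~Sullivan \cite{Sullivan}. The use of $\infty$-isotopies as gauge transformations is developed in \cite{DSV16}. The passage from homotopy BV-algebras vanishing on all multiples of $\delta$ to homotopy hypercommutative algebras is in \cite[Section~3]{DC}. The normalization of periods in Section~\ref{sec:frob} is due to Barannikov \cite{Barannikov}, and Equation~\eqref{eq:flat} is that of J.-S.~Park \cite{Park}. Our contribution is the identification of $H$, the gauge-fixing description of the minimal model and of its algebras, and the resulting proof.

\smallskip

Section~\ref{sec:recall} states the results that we quote. Sections~\ref{sec:retract} and~\ref{sec:minimal} give the deformation retract and the minimal model. Section~\ref{sec:skeletal} contains the gauge-fixing argument, and Section~\ref{sec:frob} proves the last theorem. No result of \cite{DCV} is used.

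\smallskip

The ground field $\KK$ has characteristic $0$, degrees are homological, and $\Sy$-modules vanish in arity $0$. The operadic notation is that of \cite{LV}; in particular $\mathcal S$ denotes the operadic suspension.

\section{Recollection on homotopy BV-algebras and Arnold algebras}\label{sec:recall}

This section fixes the notation and collects the quoted results.

\subsection{The Koszul dual dg cooperad}

A \emph{dg BV-algebra} is a dg commutative algebra $(A,d_A,\bullet)$, not necessarily unital, with a square-zero operator $\Delta$ of degree $1$ which anticommutes with $d_A$ and such that
$$\la a,b\ra:=\Delta(ab)-\Delta(a)\,b-(-1)^{|a|}a\,\Delta(b)$$
is a derivation in each variable. The product and the bracket generate the Gerstenhaber operad $\G$.

Put $\mu:=s\bullet$, $\beta:=s\la\,,\ra$ and $\delta:=-s\Delta$, of degrees $1$, $2$ and $2$. The quadratic cooperad $\qBV^{\ac}\subset\free^c(\mu,\beta,\delta)$ has as corelations those of $\G^{\ac}\subset\free^c(\mu,\beta)$, the element $\delta\circ\delta$, and
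$$\rho_\nu:=\delta\circ\nu+\nu\circ_1\delta+\nu\circ_2\delta\ ,\quad\text{for }\nu=\mu,\beta\ .$$
Let $d_\varphi$ be its coderivation whose projection onto the cogenerators sends $\rho_\mu$ to $\beta$, and vanishes on the other corelations and outside the quadratic part. The Koszul dual dg cooperad of \cite[Section~1]{GCTV} is
$$\Cc:=\BV^{\ac}=(\qBV^{\ac},d_\varphi)\ .$$
The twisting morphism $\kappa:\Cc\to\BV$ sends $\mu,\beta,\delta$ to $\bullet,\la\,,\ra,-\Delta$ and the rest to $0$. The sign in $\delta$ is only a normalization: the opposite one replaces $d_\varphi$ by $-d_\varphi$.

We give \emph{weight} $1$ to $\mu,\delta,\bullet,\Delta$ and weight $2$ to $\beta,\la\,,\ra$. Then $\Cc$ and $\BV$ are weight graded, with only the identity $\I$ in weight $0$, and both $d_\varphi$ and $\kappa$ preserve the weight.

\subsection{Homotopy BV-algebras}

Consider equivariant maps $u,v$ from $\Cc$ to multilinear maps. The map $u\star v$ decomposes an element along all the trees with two vertices, applies $u$ at the root and $v$ at the other vertex, and composes. The map $u\circledcirc v$ does the same for the trees with two full levels, with $v$ at every upper vertex. Factors equal to $\I$ are allowed in both cases.

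A \emph{homotopy BV-algebra} is an algebra $V$ over $\Omega\Cc$. Equivalently, it is a codifferential on the cofree coalgebra $\Cc(V)$, or a degree $-1$ map $\tau:\Cc\to\End_V$ with $\tau(\I)=d_V$ and
\begin{equation}\label{eq:MC}
\tau d_\varphi+\tau\star\tau=0\ .
\end{equation}
An \emph{$\infty$-morphism} $(V,\tau)\rightsquigarrow(A,\alpha)$ is a morphism of dg coalgebras $\Cc(V)\to\Cc(A)$. Equivalently, it is a family of degree $0$ equivariant maps $f:\Cc(n)\to\Hom(V^{\otimes n},A)$ such that
\begin{equation}\label{eq:mor}
f d_\varphi+f\star\tau=\alpha\circledcirc f\ .
\end{equation}
It is an \emph{$\infty$-quasi-isomorphism} when $f(\I)$ is a quasi-isomorphism, and an \emph{$\infty$-isotopy} when $f(\I)=\id$.

A \emph{homotopy retract} of a complex $A$ onto $V$ consists of quasi-isomorphisms $i:V\to A$ and $p:A\to V$ and of a map $h$ with $\id-ip=d_Ah+hd_A$. It is a \emph{deformation retract} when $pi=\id$.

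\begin{thm}[{\cite[Theorems~6 and~33, Proposition~32, Appendix~B]{GCTV}}]\label{thm:GCTV}\leavevmode
\begin{enumerate}
\item The map $\kappa$ induces a quasi-isomorphism $\Omega\Cc\qi\BV$.
\item Along a homotopy retract, a homotopy BV-algebra structure on $A$ transfers to a structure $\alpha'$ on $V$, and $i$ extends to an $\infty$-quasi-isomorphism $f':V\rightsquigarrow A$. When $A$ is a dg BV-algebra, the transfer formulae in arity one are
$$\alpha'(\delta^m)=\pm\, p(\Delta h)^{m-1}\Delta i\quad\text{and}\quad f'(\delta^m)=\pm\,(h\Delta)^m i\ ,\quad\text{for } m\ge1\ .$$
\item The inclusion of dg BV-algebras into homotopy BV-algebras with $\infty$-morphisms has a left adjoint, the rectification $\Rec:=\Omega_\kappa\B_\iota$. The unit $V\rightsquigarrow\Rec(V)$ is an $\infty$-quasi-isomorphism.
\end{enumerate}
\end{thm}

See also \cite[Sections~10.3 and~11.4]{LV}. Since $\Cc$ and $\BV$ are connected weight graded, the first point is equivalent to the map $\Cc\to\B\,\BV$ being a quasi-isomorphism \cite[Theorem~6.6.1]{LV}.

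\subsection{Arnold algebras and the gravity operad}

The \emph{Arnold algebra} $\Ar(n)$ is the graded commutative algebra on odd generators $\omega_{ij}=\omega_{ji}$, for $1\le i\ne j\le n$, with relations
$$\omega_{ij}\omega_{jk}+\omega_{jk}\omega_{ki}+\omega_{ki}\omega_{ij}=0\ .$$
We write $1_n$ for its unit and $\Ar^r(n)$ for the span of the products of $r$ generators. It is the cohomology of the configuration space of $n$ points in the plane \cite{Arnold}, and these algebras form the cooperad dual to $\G$ \cite{Cohen}. The decomposition along a tree $t$ is the \emph{morphism of algebras}
\begin{equation}\label{eq:coop}
\Delta_t:\Ar(n)\to\bigotimes_{v\in t}\Ar(\mathrm{in}(v))
\end{equation}
defined as follows. If the paths from the leaves $i$ and $j$ to the root meet at the vertex $v$, arriving by its inputs $e$ and $e'$, then $\omega_{ij}$ is sent to the generator $\omega_{ee'}$ of the factor $v$.

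The operad $\G$ is Koszul self-dual up to a double suspension \cite[Theorem~3.1]{GJ}. So, placing $\Ar^r(n)$ in degree $2(n-1)-r$, we have an isomorphism of cooperads
\begin{equation}\label{eq:selfdual}
\G^{\ac}\cong\Ar\ ,\qquad \mu=\omega_{12}\ ,\quad\beta=1_2\ .
\end{equation}
The shift is even and produces no sign.

Finally, the derivation of $\G$ which sends the product to the bracket and the bracket to $0$ has as its kernel the desuspended gravity operad $\mathcal S^{-1}Grav$ \cite[Theorem~4.5]{Getzler94}. The cobar construction $\Omega(\mathcal S^{-1}Grav^*)$ is the Koszul resolution of the operad of hypercommutative algebras \cite{Getzler95}. Its algebras are the \emph{homotopy hypercommutative algebras}.

\section{The deformation retract of $\BV^{\ac}$}\label{sec:retract}

In this section, we identify the homotopy of \cite{DCV} with a multiplication operator. A vertex $v$ of a binary tree with $n$ leaves has $m_v$ leaves above one input and $n_v$ above the other. Two operators on $\free^c(\mu,\beta)$ are defined by sums over the vertices, with Koszul signs. The coderivation $d_\psi$ changes one label $\mu$ into $\beta$. The operator $H$ changes one label $\beta$ into $\mu$, with coefficient $m_vn_v/\binom n2$. Both vanish in arity one. We write $T^c(\delta)=\KK[\delta]$, with the convention $\delta^{-1}\cdot 1=0$.

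\begin{thm}\label{thm:retract}
The operators $d_\psi$ and $H$ preserve $\G^{\ac}$, and $\Cc\cong(T^c(\delta)\otimes\G^{\ac},\,\delta^{-1}\otimes d_\psi)$. The cooperad $\Q:=\G^{\ac}/\im d_\psi$ is isomorphic to $\mathcal S^{-1}Grav^*$. Let
$$\pi:\Cc\to\big(\overline T^c(\delta)\otimes\I\ \oplus\ 1\otimes\Q,\ 0\big)$$
be the projection, and let $\sigma$ be the map in the other direction given by the identity in arity one and by $Hd_\psi$ in higher arities. Then $\sigma$, $\pi$ and $k:=\delta\otimes H$ form a deformation retract of dg $\Sy$-modules. In particular,
$$H_\bullet(\B\,\BV)\cong\overline T^c(\delta)\oplus\mathcal S^{-1}Grav^*\ .$$
\end{thm}

\subsection{The homotopy as a multiplication}

Let $\partial$ be the odd derivation of $\Ar(n)$ with $\partial\omega_{ij}=1$. It is well defined, since it sends the Arnold relation to $(\omega_{jk}-\omega_{ij})+(\omega_{ki}-\omega_{jk})+(\omega_{ij}-\omega_{ki})=0$. For $n\ge2$, consider the $\Sy_n$-invariant class
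$$\bom:=\binom n2^{-1}\sum_{i<j}\omega_{ij}\ .$$
It satisfies $\bom^2=0$ and $\partial\bom=1$, so that
\begin{equation}\label{eq:leibniz}
\partial(\bom\, y)+\bom\,\partial y=y\ ,\quad\text{for } y\in\Ar(n)\ .
\end{equation}

\begin{lemma}\label{lem:H}
Under \eqref{eq:selfdual}, the operator $d_\psi$ restricts to $\partial$, and $H$ restricts to the multiplication by $\bom$.
\end{lemma}

\begin{proof}
The inclusion $\G^{\ac}\subset\free^c(\mu,\beta)$ is the sum of the maps $\Delta_t$ over the binary trees $t$. For such a tree, the target of \eqref{eq:coop} is the exterior algebra with one generator $\theta_v$ for each vertex. A monomial is the tree labelled by $\mu$ at the vertices which occur in it, and by $\beta$ elsewhere. On this algebra, $d_\psi$ is the derivation with $d_\psi\theta_v=1$, and $H$ is the left multiplication by $\binom n2^{-1}\sum_v m_vn_v\,\theta_v$.

The algebra map $\Delta_t$ sends each $\omega_{ij}$ to some $\theta_v$, so $\Delta_t\partial=d_\psi\Delta_t$. Exactly $m_vn_v$ pairs of leaves meet at $v$. Hence $\Delta_t(\bom)=\binom n2^{-1}\sum_v m_vn_v\,\theta_v$, which gives $\Delta_t(\bom\, y)=H\Delta_t(y)$.
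\end{proof}

\subsection{Proof of Theorem~\ref{thm:retract}}

\begin{proof}
The graded dual of $\qBV^{\ac}$ is the operad generated by $\mu^*,\beta^*,\delta^*$, with relations the annihilator of the corelations. These are the relations of $(\G^{\ac})^*$ together with
$$\delta^*\circ\nu^*=\nu^*\circ_1\delta^*=\nu^*\circ_2\delta^*\ ,\quad\text{for }\nu=\mu,\beta\ .$$
They say that $\delta^*$ behaves as a scalar, so they present the extension of scalars $\KK[\delta^*]\otimes(\G^{\ac})^*$. Dually, we have
$$\qBV^{\ac}=\KK[\delta]\otimes\Ar\ ,$$
where one decomposes $\delta^m\otimes y$ by decomposing $y$ and distributing the $m$ factors $\delta$ among the vertices in all possible ways, each with coefficient $1$. The map $\delta^{-1}\otimes\partial$ is a coderivation, as the transpose of a scalar multiple of a derivation. The only non-zero component of its projection onto the cogenerators is $\rho_\mu=\delta\otimes\omega_{12}\mapsto1_2=\beta$. So it is equal to $d_\varphi$.

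In arity one, we have $d_\varphi=k=0$ and $\sigma=\pi=\id$. In higher arities, we have $k=\delta\otimes\bom$ and $\sigma[y]=1\otimes\bom\,\partial y$, by Lemma~\ref{lem:H}. Clearly $\pi d_\varphi=0$ and $d_\varphi\sigma=0$. Equation~\eqref{eq:leibniz} gives $\pi\sigma=\id$ and
$$(d_\varphi k+kd_\varphi)(\delta^m\otimes y)=
\begin{cases}\delta^m\otimes y&\text{for } m\ge1\ ,\\ 1\otimes(y-\bom\,\partial y)&\text{for } m=0\ ,\end{cases}$$
that is, $d_\varphi k+kd_\varphi=\id-\sigma\pi$. All these maps are equivariant.

The cokernel $\Q$ of the coderivation $\partial$ is a cooperad, dual to the kernel of ${}^t\partial$. Under the self-duality of $\G$, the product is $\beta^*$ and the bracket is $\mu^*$, so ${}^t\partial$ is, up to sign, the derivation which sends the product to the bracket and the bracket to $0$. Getzler's theorem gives $\Q\cong\mathcal S^{-1}Grav^*$. The last assertion follows from the quasi-isomorphism $\Cc\qi\B\,\BV$.
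\end{proof}

An element of $\delta^m\otimes\Ar^r(n)$ has weight $m+2(n-1)-r$, so $k$, $\sigma$ and $\pi$ preserve the weight. From $\bom^2=0$ and the homotopy relation, we get
\begin{equation}\label{eq:side}
k^2=0\ ,\quad k\sigma=0\ ,\quad \pi k=0\ ,\quad kd_\varphi k=k\ ,\quad\text{and}\quad \Ker\pi=\im k\oplus\im d_\varphi k\ .
\end{equation}

\section{The minimal model as a quotient}\label{sec:minimal}

In this section, we cancel the superfluous generators of the Koszul resolution $\Omega\Cc=(\free(s^{-1}\overline\Cc),\,d=d_1+d_2)$. Here $d_1s^{-1}=-s^{-1}d_\varphi$, and $d_2$ splits a generator into two.

Recall that a quasi-free operad $(\free(X),d)$ is \emph{minimal} when its differential is decomposable and when $X$ has a grading $X=\bigoplus_{w\ge1}X^{(w)}$ with $d(X^{(w)})\subset\free(X^{(<w)})$.

\begin{defi}
Put $U:=s^{-1}\im k$. We denote by $BV_\infty$ the quotient of $\Omega\Cc$ by the ideal generated by $U$ and $dU$, and by $P:\Omega\Cc\to BV_\infty$ the projection.
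\end{defi}

\begin{thm}\label{thm:minimal}
The dg operad $BV_\infty$ is minimal, with generators
$$X:=s^{-1}(\overline\Cc\cap\im\sigma)\cong s^{-1}\big(\overline T^c(\delta)\oplus\mathcal S^{-1}\overline{Grav}^*\big)\ .$$
The Koszul resolution factors into surjective quasi-isomorphisms
$$\Omega\Cc\xrightarrow{\ P\ }BV_\infty\longrightarrow\BV\ .$$
The second one sends $s^{-1}\mu$ to $\bullet$, $s^{-1}\delta$ to $-\Delta$, and the other generators to $0$.
\end{thm}

\begin{proof}
By \eqref{eq:side}, the generators of $\Omega\Cc$ are $X\oplus U\oplus d_1U$, and $d_1$ is injective on $U$. Consider the endomorphism of the underlying graded operad which fixes $X$ and $U$ and sends $d_1u$ to $du=d_1u+d_2u$. It preserves the weight and differs from the identity by terms with more vertices. The number of vertices is bounded by the weight, so it is an automorphism. Therefore $\Omega\Cc$ is free on $X\oplus U\oplus dU$, and $BV_\infty$ is free on $X$.

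On $X$, the differential of $BV_\infty$ is $Pd_2$. It is decomposable and preserves the weight, which is positive on $X$. So $BV_\infty$ is minimal.

Filter both operads by the number of vertices; this filtration is finite in each weight. Since $Pu=0$ and $Pd_1u=-Pd_2u$ is decomposable, the associated graded map of $P$ is
$$\free(s^{-1}\sigma\pi):(\free(s^{-1}\overline\Cc),d_1)\to(\free(X),0)\ .$$
This is a quasi-isomorphism by Theorem~\ref{thm:retract} and the K\"unneth formula, and hence so is $P$. Finally, $\kappa k=0$, so the surjective quasi-isomorphism $\Omega\Cc\to\BV$ vanishes on $U$ and on $dU$. It factors through $P$, and the second factor is again a surjective quasi-isomorphism.
\end{proof}

\begin{remark}
The model is explicit. Apply $Ps^{-1}$ to the relation $\id=\sigma\pi+d_\varphi k+kd_\varphi$ to get
$$Ps^{-1}=s^{-1}\sigma\pi+Pd_2\,s^{-1}k\ .$$
This computes $P$, and so the differential $Pd_2$, by induction on the weight. Its expansion is the sum over iterated splittings which defines the differential in \cite[Section~3]{DCV}. Each step adds one vertex and one factor $\delta$. So, in the differential of a gravity generator, the trees with $n$ vertices have total degree $n-2$ in $\delta$.
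\end{remark}

\section{Skeletal homotopy BV-algebras and gauge fixing}\label{sec:skeletal}

Algebras over the minimal model are called \emph{skeletal} in \cite{DCV}. By the definition of $BV_\infty$, they are the homotopy BV-algebras $(V,\tau)$ such that
$$\tau k=0\ ,$$
and the functor $P^*$ is the inclusion. In this section, we show that this condition can always be imposed, and we relate it to homotopy hypercommutative algebras.

\subsection{Gauge fixing}

\begin{prop}\label{prop:gauge}
For every homotopy BV-algebra $(V,\alpha)$, there are a skeletal structure $\tau$ on $V$ and an $\infty$-isotopy $(V,\tau)\rightsquigarrow(V,\alpha)$. In arity one, $\tau$ is equal to $\alpha$ and the $\infty$-isotopy is the identity.
\end{prop}

\begin{proof}
Let $g:\Cc\to\End_V$ be any degree $0$ equivariant map with $g(\I)=0$. Let $f$ be equal to $\id$ on $\I$ and to $g$ on $\overline\Cc$. It defines an automorphism of the graded coalgebra $\Cc(V)$. Conjugating the codifferential of $\alpha$ by this automorphism gives a homotopy BV-algebra structure $\tau$ which satisfies \eqref{eq:mor}.

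Write $\bar\alpha$ and $\bar\tau$ for the maps $\alpha$ and $\tau$ with their value on $\I$ replaced by $0$. On $c\in\overline\Cc$, Equation~\eqref{eq:mor} reads
$$\tau(c)=R(c)-g(d_\varphi c)+[d_V,g(c)]\ ,\quad\text{where}\quad R:=\bar\alpha\circledcirc f-g\star\bar\tau\ .$$
In weight $w$, the map $R$ involves $g$ and $\tau$ only in weights less than $w$. Since $k$ and $d_\varphi$ preserve the weight, we may define $g$, and with it $\tau$, by induction on the weight with the formula
$$g:=Rk\ .$$
Then \eqref{eq:side} gives
$$\tau(kc)=R(kc)-R(kd_\varphi kc)+[d_V,R(k^2c)]=0\ .$$
In arity one, we have $k=0$, so $g=0$ and $\tau=\alpha$.
\end{proof}

Together with Theorem~\ref{thm:GCTV}~(2), this is a homotopy transfer theorem for skeletal algebras along any homotopy retract: transfer first, then fix the gauge.

\subsection{Homotopy hypercommutative algebras}

Setting $\delta=0$ and dividing by $\im\partial$ gives a surjective morphism of dg cooperads $q:\Cc\to(\Q,0)$. So homotopy hypercommutative algebras are the homotopy BV-algebras $\tau$ which factor through $q$. They are skeletal, because $qk=0$.

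\begin{lemma}\label{lem:hycom}
A skeletal homotopy BV-algebra with $\tau(\delta^m)=0$ for all $m\ge1$ is a homotopy hypercommutative algebra.
\end{lemma}

\begin{proof}
By \eqref{eq:side}, $\Ker q$ is spanned by the $\delta^m$, for $m\ge1$, by $\im k$ and by $\im d_\varphi k$. We show by induction on the weight that $\tau$ vanishes on $\Ker q$; only the last summand needs an argument. Equation~\eqref{eq:MC} gives $\tau(d_\varphi kc)=-(\tau\star\tau)(kc)$. Since $kc$ is a multiple of $\delta$, every term of its decomposition has a factor which is a multiple of $\delta$. This factor is either $kc$ itself or an element of $\Ker q$ of smaller weight. In both cases $\tau$ vanishes on it.
\end{proof}

The \emph{first stratum} of a homotopy hypercommutative algebra consists of the operations
$$m_n:=\tau(\omega_{12})=\tau(\bom)\ ,\quad\text{for }\omega_{12}\in\Ar^1(n)\text{ and } n\ge2\ .$$
The two values agree, and $m_n$ is symmetric, because $\omega_{ij}-\omega_{kl}=\partial(\omega_{kl}\omega_{ij})$. When $d_V=0$, these operations form the underlying hypercommutative algebra: Equation~\eqref{eq:MC} on the classes $\omega_{12}\omega_{23}$ is the associativity of the formal family of products
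\begin{equation}\label{eq:product}
a\circ b:=\sum_{n\ge0}\frac1{n!}\,m_{n+2}(a,b,x,\ldots,x)\ .
\end{equation}

\section{Homotopy Frobenius manifolds}\label{sec:frob}

In this section, we construct the homotopy hypercommutative structure on homology and we compare its first stratum with the classical constructions.

\subsection{The structure on homology}

\begin{defi}
\emph{Non-commutative Hodge-to-de Rham degeneration data} for a dg BV-algebra $A$ consist of a deformation retract $(i,p,h)$ of $(A,d_A)$ onto $V:=(H(A),0)$ such that $p(\Delta h)^{m-1}\Delta i=0$ for all $m\ge1$.
\end{defi}

The constructions of \cite{BK,Manin,LS,Park} all start from a choice of representatives $i$ with $\Delta i=0$. Any deformation retract with such an inclusion $i$ satisfies this definition.

\begin{thm}\label{thm:main}
Let $A$ be a dg BV-algebra with non-commutative Hodge-to-de Rham degeneration data $(i,p,h)$. Then $V=H(A)$ carries a homotopy hypercommutative algebra structure with the following properties.
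\begin{enumerate}
\item There is a quasi-isomorphism of dg BV-algebras $\Rec(V)\qi A$.
\item The first stratum is equal to the hypercommutative algebras constructed from the representatives $i$ by Barannikov-Kontsevich \cite{BK}, Manin \cite{Manin}, Losev-Shadrin \cite{LS} and Park \cite{Park}, whenever these are defined.
\end{enumerate}
\end{thm}

\begin{proof}[Construction and proof of \textup{(1)}]
Theorem~\ref{thm:GCTV}~(2) gives a homotopy BV-algebra structure on $V$ which vanishes in arity one. Proposition~\ref{prop:gauge} replaces it by a skeletal structure $\tau$, which still vanishes in arity one. By Lemma~\ref{lem:hycom}, $\tau$ is homotopy hypercommutative.

Composing the $\infty$-isotopy with $f'$ gives an $\infty$-quasi-isomorphism
$$f:(V,\tau)\rightsquigarrow A\ ,\quad\text{with}\quad f(\I)=i\quad\text{and}\quad f(\delta^m)=\pm(h\Delta)^mi\ .$$
By Theorem~\ref{thm:GCTV}~(3), it is the composite of the $\infty$-quasi-isomorphism $V\rightsquigarrow\Rec(V)$ with a morphism of dg BV-algebras $\Rec(V)\to A$. The latter is therefore a quasi-isomorphism.
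\end{proof}

The rest of the paper proves (2).

\subsection{The master equation}

A \emph{series} is a formal power series in $x\in V$, that is, a sequence of symmetric multilinear maps on $V$. No finiteness assumption is needed. We write $\partial_a$ for the derivative in the direction $a$. We treat the arguments $x,a,b$ as even, which loses nothing after extending the scalars to a Grassmann algebra.

Let $z$ be an even formal variable and put $D:=d_A+z\Delta$. By a \emph{solution} we mean an even series $\Gamma$, with coefficients in $A[[z]]$ and without constant term, which satisfies the quantum master equation
\begin{equation}\label{eq:QME}
D\Gamma+\tfrac12\la\Gamma,\Gamma\ra=0\ .
\end{equation}
We put $D_\Gamma:=D+\la\Gamma,-\ra$, acting on series with coefficients in $A[[z]]$. By a \emph{product} we mean a series $a*b$ with coefficients in $V$, bilinear in $a,b\in V$ and independent of $z$. We say that a product is \emph{compatible} with $\Gamma$ when
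\begin{equation}\label{eq:flat}
z\,\partial_a\partial_b\Gamma+\partial_a\Gamma\,\partial_b\Gamma-\partial_{a*b}\Gamma\ \in\ \im D_\Gamma\ .
\end{equation}

\begin{lemma}\label{lem:Gamma}
The series
$$\Gamma_f:=\sum_{m\ge0,\ n\ge1}\frac{(-z)^m}{n!}\,f(\delta^m\otimes1_n)(x,\ldots,x)$$
is a solution, and the product \eqref{eq:product} is compatible with it.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_f$. We evaluate \eqref{eq:mor} by means of \eqref{eq:coop}, and we sum with the coefficients $(-z)^m/n!$. The structure $\alpha$ of $A$ takes the values $d_A,-\Delta,\la\,,\ra,\bullet$ on $\I,\delta,1_2,\omega_{12}$, and vanishes elsewhere. The structure $\tau$ vanishes on the multiples of $\delta$ and on every $1_n$.

Take the elements $\delta^m\otimes1_n$. They are cycles, and all their factors are of the same form. So the left-hand side of \eqref{eq:mor} vanishes, and the right-hand side gives $D\Gamma+\frac12\la\Gamma,\Gamma\ra$.

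Now take the elements $\delta^m\otimes\omega_{12}$ of arity $n+2$, and put
$$\Lambda:=\sum_{m,n\ge0}\frac{(-z)^m}{n!}\,f(\delta^m\otimes\omega_{12})(a,b,x,\ldots,x)\ .$$
\begin{itemize}
\item[$\diamond$] The term $fd_\varphi$ gives $-z\,\partial_a\partial_b\Gamma$, since $d_\varphi(\delta^m\otimes\omega_{12})=\delta^{m-1}\otimes1_{n+2}$.
\item[$\diamond$] In $f\star\tau$, the upper vertex must contain the leaves $1$ and $2$ and carry no $\delta$. This gives $\partial_{a\circ b}\Gamma$.
\item[$\diamond$] In $\alpha\circledcirc f$, the unary roots give $D\Lambda$. A binary root is labelled by $1_2$ if the leaves $1$ and $2$ lie in the same branch, and by $\omega_{12}$ otherwise. These two cases give $\la\Gamma,\Lambda\ra$ and $\partial_a\Gamma\,\partial_b\Gamma$.
\end{itemize}
Altogether, $-z\,\partial_a\partial_b\Gamma+\partial_{a\circ b}\Gamma=D_\Gamma\Lambda+\partial_a\Gamma\,\partial_b\Gamma$.
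\end{proof}

\subsection{Periods}

The linear term of $\Gamma_f$ is $i_zx$, where $i_z:=\sum_m(-z)^mf(\delta^m)$. Notice that $i_z=i$ when $\Delta i=0$. By \eqref{eq:QME}, the map $i_z:(V[[z]],0)\to(A[[z]],D)$ is a chain map. It is a quasi-isomorphism because it is one modulo $z$, and it remains one after inverting $z$. So every $D$-cycle $Y\in A((z))$ has a class $[Y]\in V((z))$. For a cycle $Y\in A[[z]]$, this class lies in $V[[z]]$, and it vanishes exactly when $Y\in D(A[[z]])$.

Let $\Gamma$ be a solution and put $E_\Gamma:=z(e^{\Gamma/z}-1)=\Gamma+\Gamma^2/2z+\cdots$. The definition of the bracket and the Leibniz rule give
\begin{equation}\label{eq:exp}
DE_\Gamma=e^{\Gamma/z}\big(D\Gamma+\tfrac12\la\Gamma,\Gamma\ra\big)=0\quad\text{and}\quad D(e^{\Gamma/z}Y)=e^{\Gamma/z}D_\Gamma Y\ .
\end{equation}
None of these expressions requires a unit.

\begin{defi}
The \emph{period} of $\Gamma$ is the series $J_\Gamma:=[E_\Gamma]$. The solution $\Gamma$ is \emph{flat} when $J_\Gamma-x$ has coefficients in $z^{-1}V[z^{-1}]$.
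\end{defi}

\begin{lemma}\label{lem:periods}\leavevmode
\begin{enumerate}
\item All the flat solutions have the same period $J=x+z^{-1}\Phi+\cdots$.
\item A product $*$ is compatible with a solution $\Gamma$ if and only if $z\,\partial_a\partial_bJ_\Gamma=\partial_{a*b}J_\Gamma$.
\item If this holds and if the linear term of $\Gamma$ is $i_zx$, then $\Gamma$ is flat and $a*b=\partial_a\partial_b\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Gamma$ and $\Gamma'$ be flat solutions which agree in orders less than $n$ in $x$. The difference $\xi$ of their terms of order $n$ is the term of order $n$ of $E_{\Gamma'}-E_\Gamma$. So it is a cycle, whose class lies in $V[[z]]\cap z^{-1}V[z^{-1}]=0$. Write $\xi=D\eta$, with $\eta$ of order $n$ and with coefficients in $A[[z]]$.

Consider the usual gauge flow $\dot\Gamma=D_\Gamma\eta$ on solutions of the Maurer-Cartan equation \eqref{eq:QME}. It is polynomial in time at each order in $x$. It preserves the period, because $\dot E_\Gamma=D(e^{\Gamma/z}\eta)$ by \eqref{eq:exp}. At time $1$, it has changed $\Gamma$ by $\xi$ plus terms of higher order. So $\Gamma$ can be made to agree with $\Gamma'$ in order $n$ as well, without changing its period. By induction, $J_\Gamma$ and $J_{\Gamma'}$ agree in every order.

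(2) Let $Y$ be the series in \eqref{eq:flat}. We have
$$e^{\Gamma/z}Y=z\,\partial_a\partial_bE_\Gamma-\partial_{a*b}E_\Gamma\ ,$$
which is a cycle of class $z\,\partial_a\partial_bJ_\Gamma-\partial_{a*b}J_\Gamma$. If $Y\in\im D_\Gamma$, this class vanishes by \eqref{eq:exp}. Conversely, let $Y$ be any series with coefficients in $A[[z]]$ such that $e^{\Gamma/z}Y$ is a cycle of class zero. Its term of lowest order in $x$ is then equal to $D\eta$, for some $\eta$ of the same order with coefficients in $A[[z]]$. The series $Y-D_\Gamma\eta$ has the same property and a higher order. Iterating, we get $Y\in\im D_\Gamma$.

(3) The linear term of $J_\Gamma$ is $x$. For $n\ge2$, the equation of (2) expresses $z\,\partial_a\partial_b$ of the term of order $n$ of $J_\Gamma$ linearly in the terms of lower order, with coefficients independent of $z$. By induction, the term of order $n$ has coefficients in $z^{-1}V[z^{-1}]$. So $\Gamma$ is flat. The coefficient of $z^0$ in the same equation is $\partial_a\partial_b\Phi=a*b$.
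\end{proof}

\subsection{Comparison with the classical constructions}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\textup{(2)}]
By Lemmas~\ref{lem:Gamma} and~\ref{lem:periods}, the solution $\Gamma_f$ is flat, we have $a\circ b=\partial_a\partial_b\Phi$, and the product $\circ$ is compatible with \emph{every} flat solution. In each case below, $\Delta i=0$ and so $i_z=i$. We write $d_\gamma:=d_A+\la\gamma,-\ra$.

\smallskip

\emph{Park.} The product $*$ of \cite[Proposition~10]{Park} is defined by series $\gamma=ix+\cdots$ and $\lambda_{ab}$, with coefficients in $A$, such that
$$d_A\gamma+\tfrac12\la\gamma,\gamma\ra=0=\Delta\gamma\ ,\qquad
\partial_a\gamma\,\partial_b\gamma=\partial_{a*b}\gamma+d_\gamma\lambda_{ab}\ ,\qquad
\partial_a\partial_b\gamma=\Delta\lambda_{ab}\ .$$
So $\gamma$ is a solution, and the series in \eqref{eq:flat} is $D_\gamma\lambda_{ab}$. Lemma~\ref{lem:periods}~(3) gives $a*b=\partial_a\partial_b\Phi=a\circ b$.

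\smallskip

\emph{Barannikov-Kontsevich and Manin.} Here $A$ satisfies the $d\Delta$-condition
$$\Ker d_A\cap\Ker\Delta\cap(\im d_A+\im\Delta)=\im d_A\Delta\ .$$
In \cite[Section~6]{BK} and \cite[Section~6]{Manin}, one takes a series $\gamma$ with $d_A\gamma+\frac12\la\gamma,\gamma\ra=0$, whose linear term is $ix$ and whose higher terms lie in $\im\Delta$. Their product is the unique one such that
\begin{equation}\label{eq:BK}
\partial_a\gamma\,\partial_b\gamma-\partial_{a*b}\gamma\in\im d_\gamma\ .
\end{equation}
Since $\Delta\gamma=0$, the series $\gamma$ is a solution. The $d\Delta$-condition gives $i(V)\cap(\im d_A+\im\Delta)=0$, so $i$ has a left inverse $p'$ which vanishes on $\im d_A+\im\Delta$. Then $p'D=0$, and $[Y]=p'Y$ for every cycle $Y$. Hence
\begin{equation}\label{eq:Jgamma}
J_\gamma=p'E_\gamma=x+z^{-1}\,\tfrac12\,p'(\gamma^2)+z^{-2}\,\tfrac16\,p'(\gamma^3)+\cdots\ .
\end{equation}
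So $\gamma$ is flat, and $\circ$ is compatible with it. Setting $z=0$ in \eqref{eq:flat} shows that $\circ$ satisfies \eqref{eq:BK}.

\smallskip

\emph{Losev-Shadrin.} Here a Hodge decomposition provides a deformation retract $(i,p',h')$ with $\Delta i=0$, $p'\Delta=0$ and $h'\Delta=-\Delta h'$. The $n$-ary operation of \cite{LS} is the sum over the rooted binary trees with $n$ labelled leaves, with $i$ on the leaves, the product at the vertices, $\Delta h'$ on the internal edges and $p'$ at the root. The generating series of these operations is $\frac12p'(\gamma^2)$, where
$$\gamma=ix+\tfrac12\Delta h'(\gamma^2)\ .$$
Put $F:=d_A\gamma+\frac12\la\gamma,\gamma\ra$. Since $\Delta\gamma=0$, we have $\la\gamma,\gamma\ra=\Delta(\gamma^2)$ and $3\gamma\la\gamma,\gamma\ra=\Delta(\gamma^3)$. The homotopy relation, and then $\Delta h'\Delta=0$, give
$$F=\Delta h'(\gamma\,d_A\gamma)=\Delta h'(\gamma F)\ .$$
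So $F=0$, by induction on the order in $x$. Therefore \eqref{eq:Jgamma} applies to $\gamma$ and gives $\Phi=\frac12p'(\gamma^2)$. Since $a\circ b=\partial_a\partial_b\Phi$, the operations $m_n$ are these sums over trees.
\end{proof}

\begin{remarks}\leavevmode
\begin{itemize}
\item[$\diamond$] The equivalence between $\Rec(H(A))$ and $A$ is obtained as a single quasi-isomorphism, with no zig-zag.
\item[$\diamond$] For arbitrary degeneration data, Lemma~\ref{lem:periods} shows that the first stratum depends only on the isomorphism $H(A)[[z]]\cong H(A[[z]],D)$ induced by $i_z$.
\item[$\diamond$] As in \cite{DCV}, units and pairings are not part of the structures considered here.
\end{itemize}
\end{remarks}

\end{document}
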